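\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\mult}{mult}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

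\title[The type of nearly Gorenstein rings]{The type of nearly Gorenstein rings\\ of given dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cohen--Macaulay type of nearly Gorenstein local rings of dimension $d$ and codimension $c$ is bounded if and only if either $c\le 2$, or $d\ge 2$ and $c\le d+3$. In this range the type exceeds $c$ by at most an absolute constant. Outside it the type is unbounded already for standard graded rings, which can be taken to be normal domains when $d\ge2$. We also answer a question of Miyashita and Ozaki: in codimension three the type is at most three if $d\ge 2$, and can be arbitrarily large if $d\le 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay local (or graded) ring with maximal ideal $\mm$ and canonical module $\omega_R$. The images of all homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, which is the unit ideal exactly when $R$ is Gorenstein. Herzog, Hibi and Stamate \cite{HHS} call $R$ \emph{nearly Gorenstein} if $\tr(\omega_R)\supseteq\mm$. Gorenstein rings are the Cohen--Macaulay rings of type one, so a basic test of this notion is how large it allows the type $r(R)$ to be. The natural quantity to compare it with is $\codim(R)=\embdim(R)-\dim(R)$.

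For Stanley--Reisner rings, Miyashita and Varbaro \cite{MV} found that the condition is very restrictive, especially in high dimension. Apart from Gorenstein rings, only sets of points and paths occur, and for these the type equals the codimension. Their Proposition~3.7 also bounds the type of a level nearly Gorenstein standard graded ring of positive dimension by its embedding dimension.

Bounds are known for several other classes. In codimension two and positive dimension one has $r(R)\le2$ (\cite{Fi}). In codimension three one has $r(R)\le 3$ for monomial curves (\cite{Mo,MS}), for projective monomial curves (\cite{Mi}) and for simplicial affine semigroup rings (\cite{JSZ}). Miyashita and Ozaki \cite[Section 1]{MO} proved $r(R)\le\codim(R)$ for level standard graded rings of positive dimension, and obtained a partial result for standard graded rings of codimension three. They asked whether this inequality holds in general, and in particular in codimension three. It fails for a monomial curve of codimension $5$ and type $9$ (\cite[Section 2]{MS}). The real problem, raised for monomial curves by Moscariello \cite{Mo} and Stamate \cite[Question 3.7]{St}, is therefore one of boundedness:
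\emph{for which $d$ and $c$ do the nearly Gorenstein rings of dimension $d$ and codimension $c$ have bounded type?}
We solve this problem for the class of all local rings.

\begin{headthm}\label{main1}
Let $d$ and $c$ be nonnegative integers.
\begin{itemize}
\item[(X)] Assume that $c\le 2$, or that $d\ge 2$ and $c\le d+3$. Then every nearly Gorenstein local ring $R$ of dimension $d$ and codimension $c$ satisfies
\[ r(R)\le 2^{c-1}+1, \qquad\text{and}\qquad r(R)\le c+34\ \text{ if } d\ge 28. \]
In particular, $r(R)\le c+\kappa$ for an absolute constant $\kappa$.
\item[(Y)] For every other pair $(d,c)$ there are nearly Gorenstein standard graded $\CC$-algebras of dimension $d$, codimension $c$ and arbitrarily large type. They can be chosen to be reduced if $d=1$, and to be normal domains if $d\ge2$.
\end{itemize}
\end{headthm}

Part (X) requires no grading and no assumption on the characteristic or on the singularities. Thus, for each pair $(d,c)$, the inequality proposed in \cite{MO} is either correct up to an absolute additive constant or cannot be replaced by any bound at all. In codimension three we obtain the exact answer.

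\begin{headthm}\label{main2}
The following hold.
\begin{itemize}
\item[(X)] A nearly Gorenstein local ring of codimension three and dimension at least two has type at most three.
\item[(Y)] For every odd $N\ge1$ there is a finite set of points in $\PP^3_\CC$ whose coordinate ring has codimension three, is almost Gorenstein and nearly Gorenstein, and has type $2N+1$. Its Artinian reductions by a linear form are nearly Gorenstein of the same codimension and type.
\end{itemize}
\end{headthm}

The threshold $d+3$ has a geometric source. If $R$ is nearly Gorenstein but not Gorenstein, then $\mm$ is generated by the entries of a matrix of rank one, so the tangent cone of $R$ lies in a linear section $Z$ of the cone over a Segre variety. When $c\le d+3$, a secant count shows that either $\dim Z\le d+2$ or $Z$ contains a very large linear space. In the first case the type is controlled by Serre's construction in codimension two, in the form familiar from \cite{HK}. The second case is simpler, and part of it is the theory of Teter rings (\cite{Pu,MO}). When $c=d+4$ there is just enough room for $Z$ to be the cone over $\PP^1\times\PP^{d+1}$, in which $R$ has codimension three. Our examples are Pfaffian subschemes of this variety, in the sense of \cite{Ok,Wa}. The use of copies of the cotangent bundle to prescribe cohomology is borrowed from the theory of Buchsbaum subschemes (\cite{Ch}).

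We do not know whether $r(R)\le c$ holds throughout the range $4\le c\le d+3$, and the constants in Theorem~\ref{main1} have not been optimized. Our examples are not monomial, so they have no bearing on the problem restricted to monomial curves.

\subsection*{Outline}
Section~\ref{sect2} contains the upper bounds; its main results are Propositions~\ref{p:large} and~\ref{p:bound}. In Section~\ref{sect3} we construct the examples (Propositions~\ref{p:segre} and~\ref{p:points}) and then deduce Theorems~\ref{main1} and~\ref{main2}.

\section{Nearly Gorenstein rings of small codimension}\label{sect2}

In this section we bound the type in the range of Theorem~\ref{main1}~(X). We write $\mu(M)$ for the minimal number of generators of a module $M$ and $\mult(M)$ for its multiplicity. Recall that $r(R)=\mu(\omega_R)$, and that $\mu(M)\le\mult(M)$ when $M$ is maximal Cohen--Macaulay. We begin with the form of Serre's construction that we need.

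\begin{lemma}\label{l:serre}
Let $Q$ be a Gorenstein local ring and let $T$ be a Cohen--Macaulay $Q$-module of dimension $\dim(Q)-2$ with $\Ext^2_Q(T,Q)\cong T$. Let $K$ be the first syzygy module of $T$ in its minimal free resolution. Then $\mu(K)\le 2\mult(Q)\,\mu(T)$.
\end{lemma}

\begin{proof}
Put $t=\mu(T)$. We have $\Ext^1_Q(K,Q)\cong T$ and $\Ext^i_Q(K,Q)=0$ for $i\ge2$. A system of $t$ generators of $\Ext^1_Q(K,Q)$ defines an extension
\[0\to Q^t\to K'\to K\to0\]
for which $\Hom_Q(Q^t,Q)\to\Ext^1_Q(K,Q)$ is surjective. Hence $\Ext^i_Q(K',Q)=0$ for all $i\ge1$, and $K'$ is maximal Cohen--Macaulay. Since $T$ vanishes at the minimal primes of $Q$, the module $K'$ has rank $2t$. Therefore $\mu(K)\le\mu(K')\le\mult(K')=2t\mult(Q)$.
\end{proof}

For the rest of the section $(R,\mm,\kk)$ is a nearly Gorenstein local ring which is not Gorenstein. We put
\[ d=\dim(R),\quad c=\codim(R),\quad e=d+c,\quad r=r(R),\quad \omega=\omega_R,\quad \omega^*=\Hom_R(\omega,R). \]
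Then $\tr(\omega)=\mm$, $c\ge2$ and $r\ge2$. A flat local extension whose closed fiber is a field changes neither the hypotheses nor the numbers $d,c,r$. So we may assume that $R$ is complete and that $\kk$ is algebraically closed. We write $R=S/I$, where $(S,\nn)$ is a regular local ring of dimension $e$ and $I\subseteq\nn^2$.

Until Proposition~\ref{p:codim2} we also assume $d\ge1$. Then $\omega$ is free of rank one at every minimal prime of $R$ (\cite[Lemma 2.1]{HHS}). Since $\omega$ is torsion-free, it follows that
\begin{equation}\label{eq:sym}
\psi(u)\,w=\psi(w)\,u\qquad\text{for all } u,w\in\omega \text{ and } \psi\in\omega^*.
\end{equation}
In particular, the ideal $u\omega^*:=\{\psi(u):\psi\in\omega^*\}$ annihilates $\omega/Ru$.

Set $U=\omega/\mm\omega$ and $V=\omega^*/\mm\omega^*$. Evaluation induces a bilinear map
\[ U\times V\longrightarrow \mm/\mm^2,\qquad (u,\psi)\longmapsto u\psi, \]
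whose image spans $\mm/\mm^2$. We use the same letters for elements of $\omega$, $\omega^*$ and for their classes. Dually, $\Lambda:=(\mm/\mm^2)^*$ is an $e$-dimensional subspace of $U^*\otimes V^*$.

\begin{definition}
We set
\[ \alpha=\max_{\psi\in V}\dim_\kk (U\psi),\qquad \beta=\max_{u\in U}\dim_\kk (uV), \]
and we let $Z\subseteq\Lambda$ be the cone of tensors of rank at most one.
\end{definition}

Choose minimal generators $u_i$ of $\omega$ and $\psi_j$ of $\omega^*$, and lift $\psi_j(u_i)$ to $x_{ij}\in\nn$. By \eqref{eq:sym}, the $2\times2$ minors of the matrix $(x_{ij})$ belong to $I$. Their classes in $\nn^2/\nn^3$ are quadrics on $\Lambda$ whose zero set is $Z$. Thus $Z$ contains the tangent cone of $R$, and $\dim Z\ge d$.

We will use the following observation repeatedly. Given finitely many proper subspaces of $\mm/\mm^2$, the product $u\psi$ avoids all of them for $(u,\psi)$ in a nonempty Zariski open subset of $U\times V$. A prime $\mathfrak p\ne\mm$ defines the proper subspace $(\mathfrak p+\mm^2)/\mm^2$, so we can also make $\psi(u)$ avoid finitely many nonmaximal primes. We may therefore fix $s\in\omega$ and $\varphi\in\omega^*$ such that:
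\begin{itemize}
\item $\dim_\kk(U\varphi)=\alpha$ and $\dim_\kk(sV)=\beta$;
\item $x:=\varphi(s)$ is a nonzero divisor of $R$;
\item the class of $x$, a linear form on $\Lambda$, does not vanish identically on any irreducible component of $Z$.
\end{itemize}
We put
\[ J=\varphi(\omega),\qquad T=\omega/Rs. \]
Since $x$ is a nonzero divisor, $J\cong\omega$ and $Rs\cong R$. Hence $R/J$ is Gorenstein of dimension $d-1$ (\cite[Proposition 3.3.18]{BH}), and $T$ is Cohen--Macaulay of dimension $d-1$ with $\mu(T)=r-1$. Applying $\Hom_R(-,\omega)$ to $0\to R\xrightarrow{s}\omega\to T\to0$ gives $\Ext^1_R(T,\omega)\cong T$, as in \cite[Section 3]{GTT}. So both $R/J$ and $T$ are isomorphic to their canonical duals.

The first proposition treats the case in which $\alpha$ or $\beta$ is large. Part (1) is essentially the known formula for the type of a Teter ring (\cite{Pu,MO}); we include a short proof.

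\begin{proposition}\label{p:large}
The following hold.
\begin{enumerate}
\item If $\alpha\ge c$, then $r=c$.
\item If $\beta\ge c$ and $d\ge2$, then $r\le3$.
\item We have $e\le\alpha\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $y_1,\dots,y_c\in J$ linearly independent modulo $\mm^2$, and let $S'$ be the quotient of $S$ by lifts of these elements. Then $S'$ is regular of dimension $d$, and $R/J=S'/(g)$ for a nonzero nonunit $g$. Choose a system of parameters $\mathbf z=z_1,\dots,z_d$ of $R$ such that $\mm=(y_1,\dots,y_c,\mathbf z)$, and put $\bar R=R/(\mathbf z)$. Lifts of $\mathbf z$ form a regular system of parameters of $S'$, so the Koszul homology $H_1(\mathbf z;R/J)\cong\Tor^{S'}_1(S'/(g),\kk)$ is one-dimensional. From $0\to J\to R\to R/J\to0$ we get an exact sequence
\[ 0\to\kk\to J/\mathbf zJ\to\mm\bar R\to0. \]
The middle term is the injective hull of $\kk$ over $\bar R$. Its socle is contained in each of its nonzero submodules, in particular in $\mm(J/\mathbf zJ)$. Hence $r=\mu(\mm\bar R)=c$.

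(2) Take $y_1,\dots,y_c\in s\omega^*$ linearly independent modulo $\mm^2$, and define $(S',\nn')$ as before. The $y_i$ annihilate $T$, so $T$ is a Cohen--Macaulay $S'$-module of codimension one. It is therefore presented by a $t\times t$ matrix with entries in $\nn'$, where $t=r-1$.

As $d\ge2$, the minimal primes of $T$ are not maximal. So we can choose $u\in\omega$ and $\psi\in\omega^*$ such that $s,u$ are linearly independent in $U$, and $z=\psi(u)$ lies neither in $(y_1,\dots,y_c)+\mm^2$ nor in a minimal prime of $T$. The module $T'=\omega/(Rs+Ru)$ is a quotient of $T$ annihilated by $z$, so $\dim T'\le d-2$.

Suppose that $t\ge3$. Then $T'$ is presented over $S'$ by a $(t-1)\times t$ matrix $\Psi$ with entries in $\nn'$, and the ideal $I_{t-1}(\Psi)$ of its maximal minors has grade at least two. Hence the complex
\[ 0\to S'\to S'^{\,t}\xrightarrow{\Psi}S'^{\,t-1}\to T'\to0, \]
whose first map is given by the signed maximal minors, is exact. It follows that $\Ext^2_{S'}(T',S')\cong S'/I_{t-1}(\Psi)$. A lift of $z$ annihilates this module, so it belongs to $I_{t-1}(\Psi)\subseteq\nn'^2$. This contradicts the choice of $z$. Thus $t\le2$.

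(3) Choose $\psi_1,\dots,\psi_\beta\in V$ such that the $s\psi_i$ form a basis of $sV$. Let $u\in U$, and let $\psi\in V$ satisfy $s\psi=0$. Then $u\psi\in sV$. Indeed, otherwise the elements $(s+\lambda u)\psi_i$ and $(s+\lambda u)\psi=\lambda u\psi$ would be linearly independent for general $\lambda\in\kk$, against the definition of $\beta$. Therefore $\mm/\mm^2=U\psi_1+\dots+U\psi_\beta$, and this space has dimension at most $\alpha\beta$.
\end{proof}

Next we estimate the size of $Z$.

\begin{lemma}\label{l:secant}
Let $Z_0$ be an irreducible component of $Z$. Let $U_0\subseteq U^*$ and $V_0\subseteq V^*$ be the smallest subspaces with $Z_0\subseteq U_0\otimes V_0$, and let $a$ and $b$ be their dimensions. Then:
\begin{enumerate}
\item $\dim Z_0\le a+b-1$;
\item $a\le\alpha$ and $b\le\beta$;
\item if $a\ge p$ and $b\ge p$, then $e\ge p\dim Z_0-p(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
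The tensors of rank at most one in $U_0\otimes V_0$ form a variety of dimension $a+b-1$, which gives (1).

For $u\in U$, the dimension of $uV$ is the rank of the contraction $\Lambda\to V^*$ with $u$, which sends $\xi\otimes\eta$ to $\xi(u)\eta$. For general $u$, this contraction is nonzero on a dense open subset of $Z_0$, and the factors $\eta$ occurring on that subset span $V_0$. So $b\le\beta$. The proof of $a\le\alpha$ is the same.

For (3), the irreducibility of $Z_0$ allows us to choose successively $\xi_1\otimes\eta_1,\dots,\xi_p\otimes\eta_p\in Z_0$ with the $\xi_i$ linearly independent and the $\eta_i$ linearly independent. Their sum $\tau$ has rank $p$. An expression of $\tau$ as an ordered sum of $p$ tensors of rank at most one is determined by the lines spanned by the $p$ left factors, and these lines lie in the span of $\xi_1,\dots,\xi_p$. So the fiber over $\tau$ of the addition map $Z_0^p\to\Lambda$ is nonempty and has dimension at most $p(p-1)$. The theorem on the dimension of fibers gives the claim.
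\end{proof}

When $Z$ is small, both $R/J$ and $T$ have codimension two over complete intersections of controlled multiplicity.

\begin{proposition}\label{p:small}
Assume that $\dim Z\le d+2$.
\begin{enumerate}
\item We have $r\le j+2^{c-j}$ whenever $1\le j\le\min\{\alpha,c-1\}$. In particular, $r\le 2^{c-1}+1$.
\item If $\beta\le c-1$, then $(e-\beta-2^{c-\beta})(r-1)\le(e-\beta)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1\le j\le c-1$, and let $y_1=x,y_2,\dots,y_j\in\mm$ be linearly independent modulo $\mm^2$. Their classes define a subspace $\Lambda'\subseteq\Lambda$ of dimension $e-j$, and $\dim(Z\cap\Lambda')\le d+1$ by the choice of $x$. So the quadrics defining $Z$ generate an ideal of height at least $c-1-j$ on $\Lambda'$, and $c-1-j$ general linear combinations of them form a regular sequence there. These combinations lift to elements of $I\cap\nn^2$. Let $Q$ be the quotient of $S$ by these elements and by lifts of the $y_i$. Since the initial forms are a regular sequence, $Q$ is a complete intersection with
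\[ \dim(Q)=d+1,\qquad \embdim(Q)=e-j,\qquad \mult(Q)=2^{c-1-j}. \]
Moreover, $Q$ surjects onto $R/(y_1,\dots,y_j)$.

(1) Take the $y_i$ in $J$, which is possible since $j\le\alpha$. Then $R/J$ is a quotient of $Q$ of codimension two, and $\Ext^2_Q(R/J,Q)\cong R/J$. By Lemma~\ref{l:serre}, the kernel of $Q\to R/J$ is generated by at most $2^{c-j}$ elements. This kernel surjects onto $J/(y_1,\dots,y_j)$, so $r=\mu(J)\le j+2^{c-j}$.

(2) Take $j=\beta$ and the $y_i$ in $s\omega^*$. Then $T$ is a $Q$-module of codimension two, and $\Ext^2_Q(T,Q)\cong\Ext^1_R(T,\omega)\cong T$. By Lemma~\ref{l:serre}, its first syzygy module $K$ over $Q$ satisfies
\[ \mu(K)\le2^{c-\beta}(r-1). \]

We now bound $\mu(K)$ from below. Choose $u_1,\dots,u_p\in\omega$ with $sV+u_1V+\dots+u_pV=\mm/\mm^2$ and $p$ minimal. Then $p\le e-\beta$, and $s,u_1,\dots,u_p$ are linearly independent in $U$. Complete them to a basis of $U$ by $w_1,\dots,w_\rho$, where $\rho=r-1-p$. By Nakayama's lemma $\mm=s\omega^*+\sum_iu_i\omega^*$, so \eqref{eq:sym} gives
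\[ \mm\omega\subseteq Rs+Ru_1+\dots+Ru_p. \]
Regard $K\subseteq Q^p\oplus Q^\rho$ as the module of relations among the generators $u_i,w_l$ of $T$. The last inclusion shows that the projection of $K$ to $Q^\rho$ is all of $\mm_Q^{\oplus\rho}$. Hence
\[ \mu(K)\ge\rho\,\embdim(Q)\ge\bigl(r-1-(e-\beta)\bigr)(e-\beta). \]
Comparing the two estimates gives (2).
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{p:bound}
Assume that $d\ge2$ and $c\le d+3$. Then $r\le2^{c-1}+1$. If $d\ge28$, then $r\le c+34$.
\end{proposition}

\begin{proof}
If $\alpha\ge c$ or $\beta\ge c$, then $r\le\max\{c,3\}$ by Proposition~\ref{p:large}, and both bounds hold. So assume that $\alpha,\beta\le c-1\le d+2$. Note that $e\le2d+3$.

We claim that $\dim Z\le d+2$. Suppose that $Z_0$ is a component of dimension at least $d+3$, and use the notation of Lemma~\ref{l:secant}. If $a,b\ge2$, then $e\ge2(d+3)-2=2d+4$, which is false. If $a=1$ or $b=1$, then $\max\{\alpha,\beta\}\ge\max\{a,b\}\ge d+3$, which is also false. This proves the claim, and Proposition~\ref{p:small}~(1) gives the first bound.

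Now let $d\ge28$, and let $Z_0$ be a component of $Z$ of dimension at least $d$. Since $3d-6>2d+3\ge e$, Lemma~\ref{l:secant}~(3) with $p=3$ shows that $\min\{a,b\}\le2$. By parts (1) and (2) of the same lemma, $\alpha\ge d-1$ or $\beta\ge d-1$.

If $\alpha\ge d-1$, then $1\le c-\alpha\le4$, and Proposition~\ref{p:small}~(1) gives $r\le\alpha+2^{c-\alpha}\le c+12$.

If $\beta\ge d-1$, then $1\le c-\beta\le4$. Put $\theta=2^{c-\beta}\le16$ and $e'=e-\beta=d+(c-\beta)$. We have $e'\le c+1$, and $e'\ge2\theta$ because $d\ge28$. By Proposition~\ref{p:small}~(2),
\[ r-1\le\frac{e'^2}{e'-\theta}=e'+\frac{\theta e'}{e'-\theta}\le e'+2\theta\le c+33. \qedhere\]
\end{proof}

It remains to treat codimension two, where we allow $d=0$. For $d\ge1$ the sharper bound $r\le2$ is known (\cite{Fi}).

\begin{proposition}\label{p:codim2}
If $c=2$, then $r\le3$.
\end{proposition}

\begin{proof}
If $d\ge1$, then $\dim Z\le e=d+2$, and Proposition~\ref{p:small}~(1) applies.

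Let $d=0$. Matlis duality $(-)^\vee=\Hom_R(-,\omega)$ induces an automorphism $\psi\mapsto\psi^\vee$ of the $R$-module $\omega^*$. The maps with image in $\mm^2$ form a proper submodule of $\omega^*$, and a module is never the union of two proper submodules. So there is $\psi$ such that neither $\psi(\omega)$ nor $\psi^\vee(\omega)$ is contained in $\mm^2$. The quotient of $R$ by an element of $\mm\setminus\mm^2$ is a principal ideal ring. Hence $\mu(\psi(\omega))\le2$, and $R/\psi^\vee(\omega)$ is Gorenstein. The latter implies that $\ker\psi\cong(R/\psi^\vee(\omega))^\vee$ is cyclic. Thus $r\le3$.
\end{proof}

\section{Pfaffian subschemes with nearly Gorenstein coordinate rings}\label{sect3}

In this section we work over $\CC$. We construct nearly Gorenstein rings of large type and then prove Theorems~\ref{main1} and~\ref{main2}. We first recall the global form of the Buchsbaum--Eisenbud complex.

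\begin{theorem}[{\cite{BE,Ok}; see also \cite{Wa}}]\label{t:pfaffian}
Let $Y$ be a smooth projective variety, $E$ a globally generated vector bundle of rank $2p+1\ge3$, and $M$ a globally generated line bundle. Put $D=\det E\otimes M^{p}$. The submaximal Pfaffians of a general section of $\bigwedge^2E\otimes M$ define a subscheme $X\subseteq Y$ which is empty or normal of pure codimension three. There is an exact sequence $0\to F_3\to F_2\to F_1\to\cI_X\to0$ with
\[ F_1=E\otimes D^{-1},\qquad F_2=E^*\otimes D^{-1}\otimes M^{-1},\qquad F_3=D^{-2}\otimes M^{-1}, \]
and $\omega_X\cong(\omega_Y\otimes F_3^{-1})|_X$.
\end{theorem}

Normality is seen as follows. The alternating matrices of size $2p+1$ and corank at least three form a variety of codimension three, which is smooth outside the locus of corank at least five, of codimension ten. By global generation and generic smoothness, $X$ is smooth outside a subset of codimension at least ten in $Y$. It is also Cohen--Macaulay, so Serre's criterion applies.

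The first construction shows that the threshold in Proposition~\ref{p:bound} is sharp.

\begin{proposition}\label{p:segre}
For every $d\ge2$ and every even $N\ge2$ there is a nearly Gorenstein standard graded normal domain of dimension $d$, codimension $d+4$ and type $N+2$.
\end{proposition}

\begin{proof}
Put $n=d+1\ge3$ and $Y=\PP^1\times\PP^n$. Let $\Omega$ and $\Theta$ be the pullbacks to $Y$ of the cotangent and tangent bundles of $\PP^n$. Set
\[ p=Nn/2,\qquad b=p(n-2)-N\ge0,\qquad \sigma=Nn+b\ge7. \]
We apply Theorem~\ref{t:pfaffian} to
\[ E=\Omega(1,2)^{\oplus N}\oplus\cO(b,0),\qquad M=\cO(0,n-2). \]
Both are globally generated, and $E$ has rank $2p+1$. Since $\det\Omega(1,2)=\cO(n,n-1)$, we find $D=\cO(\sigma,\sigma)$. Hence
\begin{align*}
F_1&=\Omega(1-\sigma,\,2-\sigma)^{\oplus N}\oplus\cO(b-\sigma,\,-\sigma),\\
F_2&=\Theta(-1-\sigma,\,-n-\sigma)^{\oplus N}\oplus\cO(-b-\sigma,\,2-n-\sigma),\\
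F_3&=\cO(-2\sigma,\,2-n-2\sigma),
\end{align*}
and $\omega_X\cong\cO_X(2\sigma-2,2\sigma-3)$.

We compute the cohomology of these bundles twisted by $\cO(k+\varepsilon,k)$, where $k\in\ZZ$ and $\varepsilon\in\{0,1\}$. We use the K\"unneth formula and the following consequences of Bott's formula.
\begin{itemize}
\item On $Y$, the bundle $\cO(i,j)$ has no $H^q$ for $2\le q\le n-1$. It has $H^1\ne0$ only if $i\le-2$ and $j\ge0$, and $H^n\ne0$ only if $i\ge0$ and $j\le-n-1$.
\item The only nonzero cohomology of $\Omega_{\PP^n}(j)$ is $H^0$ for $j\ge2$, a one-dimensional $H^1$ for $j=0$, and $H^n$ for $j\le-n$.
\item The only nonzero cohomology of $\Theta_{\PP^n}(j)$ is $H^0$ for $j\ge-1$, $H^{n-1}$ for $j=-n-1$, and $H^n$ for $j\le-n-3$.
\end{itemize}
The twists of $F_1$ have summands $\Omega(j-1+\varepsilon,j)$ and $\cO(j+b+\varepsilon,j)$. Those of $F_2$ have summands $\Theta(j+n-1+\varepsilon,j)$ and a line bundle whose second degree is $k+2-n-\sigma$. Those of $F_3$ have the form $\cO(j+n-2+\varepsilon,j)$. We obtain:
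\begin{itemize}
\item[(a)] $H^q(F_1(k+\varepsilon,k))=0$ for $1\le q\le n-1$, with the single exception $H^1(F_1(\sigma-1,\sigma-2))\cong\CC^N$. Also $H^0(F_1(k+\varepsilon,k))=0$ for $k<\sigma$.
\item[(b)] $H^q(F_2(k+\varepsilon,k))=0$ for $2\le q\le n-1$, and also for $q=1$ if $k\le\sigma$.
\item[(c)] $H^q(F_3(k+\varepsilon,k))=0$ for $1\le q\le n$.
\end{itemize}
By (c), the corresponding twists of $F_2$ and $F_2/F_3$ have the same $H^q$ for $1\le q\le n-1$. The sequence $0\to F_2/F_3\to F_1\to\cI_X\to0$ then gives:
\begin{itemize}
\item[(i)] $H^0(\cI_X(k+\varepsilon,k))=0$ for $k<\sigma$;
\item[(ii)] $H^q(\cI_X(k,k))=0$ for $1\le q\le n-2$ and all $k$;
\item[(iii)] $H^1(\cI_X(k+1,k))$ is $\CC^N$ for $k=\sigma-2$ and is zero otherwise.
\end{itemize}

By (i), $X$ is nonempty, so $\dim X=n-2=d-1$. Let $R$ be its homogeneous coordinate ring in the Segre embedding. By (i), $\dim_\CC R_1=2n+2=2d+4$. The bundles $\cO(k,k)$ have no $H^q$ for $1\le q\le n$. So (ii) shows that
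\[ R=\bigoplus_{k\in\ZZ}H^0(\cO_X(k,k)) \]
and that $H^q(\cO_X(k,k))=0$ for $1\le q\le d-2$. Thus $R$ is Cohen--Macaulay of dimension $d$ and codimension $d+4$. In particular $X$ is connected. Since $X$ is normal, $R$ is a normal domain.

Up to a shift of degrees, the canonical module of $R$ is
\[ W=\bigoplus_{k\in\ZZ}H^0(\cO_X(k+1,k)). \]
Let $W'\subseteq W$ be the image of $\bigoplus_kH^0(\cO_Y(k+1,k))$. It is generated by $W'_0$, which is spanned by the coordinates $u_0,u_1$ of $\PP^1$ and is two-dimensional by (i). As $H^1(\cO_Y(k+1,k))=0$, statement (iii) shows that $W/W'$ has dimension $N$ and is concentrated in degree $\sigma-2>0$. Hence $\mm W=\mm W'$ and $r(R)=\mu(W)=N+2$.

Finally, multiplication by a coordinate $v_j$ of $\PP^n$ is an $R$-linear map from $W$ to $\bigoplus_kH^0(\cO_X(k+1,k+1))=R$, and it sends $u_i$ to $u_iv_j$. These products span $R_1$, so $R$ is nearly Gorenstein.
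\end{proof}

\begin{remark}\label{r:cut}
If $z$ is a nonzero divisor of $R$, then $\omega_{R/(z)}\cong\omega_R/z\omega_R$, and every map $\omega_R\to R$ induces a map $\omega_{R/(z)}\to R/(z)$. So the nearly Gorenstein property passes to $R/(z)$ (see \cite[Section 2]{HHS}). The type is unchanged, and so is the codimension if $z\notin\mm^2$.
\end{remark}

We turn to dimension one. A one-dimensional Cohen--Macaulay ring $R$ is \emph{almost Gorenstein} (\cite{GTT}) if there is $\xi\in\omega_R$ with $R\xi\cong R$ and $\mm\omega_R\subseteq R\xi$. Such a ring is nearly Gorenstein (\cite[Proposition 6.1]{HHS}), because multiplication by $z\in\mm$ is a map $\omega_R\to R\xi\cong R$ which sends $\xi$ to $z$.

\begin{proposition}\label{p:points}
For every odd $N\ge1$ there is a reduced finite set of points in $\PP^3$ whose coordinate ring is almost Gorenstein of codimension three and type $2N+1$.
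\end{proposition}

\begin{proof}
Let $\Omega$ and $\Theta$ now denote the cotangent and tangent bundles of $\PP^3$. Apply Theorem~\ref{t:pfaffian} to $E=\Omega(2)^{\oplus N}$, which has odd rank $3N$, and to $M=\cO$. Then $D=\cO(2N)$, and we get a reduced finite scheme $X$ with an exact sequence
\[ 0\to\cO(-4N)\to\Theta(-2N-2)^{\oplus N}\to\Omega(2-2N)^{\oplus N}\to\cI_X\to0. \]
The twists of $\cO$ have no $H^1$ or $H^2$, and those of $\Theta$ have no $H^1$. So the sequence remains exact after applying $\Gamma_*=\bigoplus_kH^0(-(k))$. In particular $H^0(\cI_X)=0$, and $X$ is nonempty.

Over $P=\CC[x_0,\dots,x_3]$, the Euler sequence and the Koszul complex give resolutions
\[ 0\to P\to P(1)^4\to\Gamma_*\Theta\to0,\qquad 0\to P(-4)\to P(-3)^4\to P(-2)^6\to\Gamma_*\Omega\to0. \]
In each of them the first map is, up to a change of basis, the column of the four variables. Taking mapping cones, we obtain a resolution of $R=P/I_X$ of the form
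\[ 0\to P(-4N)\oplus P(-2N-2)^{2N}\xrightarrow{\ \partial\ }P(-2N-1)^{8N}\to P(-2N)^{6N}\to P. \]
It is minimal for degree reasons. Thus $R$ has codimension three and type $2N+1$.

The canonical module is, up to a shift, the cokernel of the transpose of $\partial$. Let $\xi$ be the generator corresponding to $P(-4N)$, and let $\partial'$ be the restriction of $\partial$ to $P(-2N-2)^{2N}$. Then $\omega_R/R\xi$ is the cokernel of the transpose of $\partial'$. By the mapping cone construction, $\partial'$ is a block triangular matrix of linear forms whose $2N$ diagonal blocks are columns of the four variables. Hence the image of its transpose is $(x_0,\dots,x_3)^{\oplus2N}$, that is, $\mm\omega_R\subseteq R\xi$. Since $\omega_R$ is faithful and $\mm$ contains a nonzero divisor, $\xi$ has zero annihilator. So $R$ is almost Gorenstein.
\end{proof}

We now have everything needed for the main theorems.

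\begin{proof}[Proof of Theorem~\ref{main1}]
For (X) we may assume that $R$ is not Gorenstein, so that $c\ge2$. The two inequalities follow from Propositions~\ref{p:bound} and~\ref{p:codim2}. Only finitely many pairs $(d,c)$ in the range of (X) have $d\le27$, which gives the constant $\kappa$.

For (Y), first let $d\ge2$ and $c\ge d+4$. Proposition~\ref{p:segre} provides nearly Gorenstein normal domains of dimension $c-4\ge d$, codimension $c$ and arbitrarily large type. Factor out $c-4-d$ general linear forms. By Remark~\ref{r:cut}, the quotient is nearly Gorenstein of dimension $d$, with the same codimension and type. By Bertini's theorem its projective scheme is normal. Since the quotient is Cohen--Macaulay of dimension at least two, it is a normal domain.

Next let $d=1$. We show by induction on $c\ge3$ that there are reduced standard graded rings of dimension one, codimension $c$ and arbitrarily large type whose localizations at the irrelevant ideal are almost Gorenstein. For $c=3$ this is Proposition~\ref{p:points}. Given such a ring $R$ of codimension $c$, let $A=R\times_\CC\CC[t]$. It is reduced and standard graded, of dimension one and codimension $c+1$. By a theorem of Endo, Goto and Isobe \cite{EGI}, a reduced fiber product of two one-dimensional almost Gorenstein local rings over their common infinite residue field is almost Gorenstein, provided it has a canonical module. This applies to the localization of $A$. Moreover, dualizing $0\to A\to R\times\CC[t]\to\CC\to0$ gives
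\[ 0\to\omega_R\oplus\omega_{\CC[t]}\to\omega_A\to\CC\to0. \]
Hence $r(R)+1\le r(A)+\dim_\CC\Tor_1^A(\CC,\CC)=r(A)+c+2$, and $r(A)$ is unbounded as well.

Finally, for $d=0$ and $c\ge3$, factor the one-dimensional examples by a general linear form and apply Remark~\ref{r:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For (X) we may assume that $R$ is not Gorenstein. In the notation of Section~\ref{sect2}, Proposition~\ref{p:large}~(3) gives $\alpha\beta\ge e=d+3\ge5$. So $\alpha\ge3$ or $\beta\ge3$. Since $c=3$, Proposition~\ref{p:large}~(1) or~(2) gives $r(R)\le3$. Part (Y) follows from Proposition~\ref{p:points} and Remark~\ref{r:cut}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

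\bibitem{Ch} M.-C. Chang, \emph{Characterization of arithmetically Buchsbaum subschemes of codimension 2 in $\PP^n$}, J. Differential Geom. \textbf{31} (1990), 323--341.

\bibitem{EGI} N. Endo, S. Goto and R. Isobe, \emph{Almost Gorenstein rings arising from fiber products}, Canad. Math. Bull. \textbf{64} (2021), 383--400.

\bibitem{Fi} A. Ficarra, \emph{The canonical trace of Cohen--Macaulay algebras of codimension 2}, Proc. Amer. Math. Soc. \textbf{153} (2025).

\bibitem{GTT} S. Goto, R. Takahashi and N. Taniguchi, \emph{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra \textbf{219} (2015), 2666--2712.

\bibitem{HHS} J. Herzog, T. Hibi and D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem{HK} J. Herzog and M. K\"uhl, \emph{Maximal Cohen--Macaulay modules over Gorenstein rings and Bourbaki sequences}, Adv. Stud. Pure Math. \textbf{11} (1987), 65--92.

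\bibitem{JSZ} R. Jafari, F. Strazzanti and S. Zarzuela Armengou, \emph{On nearly Gorenstein affine semigroups}, preprint (2024).

\bibitem{Mi} S. Miyashita, \emph{Nearly Gorenstein projective monomial curves of small codimension}, preprint (2023).

\bibitem{MO} S. Miyashita and T. Ozaki, \emph{Higher-dimensional Teter rings via the canonical trace}, arXiv:2512.06761.

\bibitem{MV} S. Miyashita and M. Varbaro, \emph{The canonical trace of Stanley--Reisner rings that are Gorenstein on the punctured spectrum}, Int. Math. Res. Not. (2025), no. 12, rnaf176.

\bibitem{Mo} A. Moscariello, \emph{On the type of an almost Gorenstein monomial curve}, J. Algebra \textbf{456} (2016), 266--277.

\bibitem{MS} A. Moscariello and F. Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, Mediterr. J. Math. \textbf{18} (2021); arXiv:2003.05391.

\bibitem{Ok} C. Okonek, \emph{Notes on varieties of codimension 3 in $\PP^N$}, Manuscripta Math. \textbf{84} (1994), 421--442.

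\bibitem{Pu} T. J. Puthenpurakal, \emph{Higher dimensional Teter rings}, preprint (2025).

\bibitem{St} D. I. Stamate, \emph{Betti numbers for numerical semigroup rings}, in: Multigraded algebra and applications, Springer, 2018; arXiv:1801.00153.

\bibitem{Wa} C. H. Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. \textbf{5} (1996), 671--704.

\end{thebibliography}

\end{document}
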